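\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp spectral gap for the attractive logarithmic gas]
{Sharp spectral gap and transport inequalities for the attractive
logarithmic gas up to the collapse threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the attractive logarithmic gas in a harmonic trap has exactly
the Gaussian spectral gap. This holds in every dimension $d$, for every
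number of particles, and in the whole range $\nu<2d$ of strengths of
attraction for which the Gibbs measure exists. More strongly, Talagrand's
transport inequality holds with the Gaussian constant. When each particle has
its own trap centre, we enlarge the known range of the uniform spectral gap by
a factor greater than three for every $d\ge3$, and improve the constant. We
also prove that uniformity in the centres fails when $\nu$ is close to $2d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\textbf{1.}~This paper is about the relaxation rate of $N\ge2$ Brownian
particles in $\R^d$ that attract each other logarithmically and are held by
harmonic traps:
\begin{equation}\label{sde}
 dX^i_t=-\frac{X^i_t-\xi^i}{2s}\,dt
 -\frac\nu N\sum_{j\ne i}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|_\varepsilon^2}\,dt
 +\sqrt2\,dB^i_t .
\end{equation}
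Here $\nu,s>0$, $\xi=(\xi^1,\dots,\xi^N)\in\R^{dN}$, $\varepsilon\ge0$ and
$|z|_\varepsilon^2=|z|^2+\varepsilon$. The Gibbs measure of \eqref{sde} is
\[
 d\mu_{s,\xi,\varepsilon}=Z^{-1}e^{-|x-\xi|^2/(4s)}\psi_\varepsilon(x)\,dx,
 \qquad
 \psi_\varepsilon(x)=\prod_{i<j}|x^i-x^j|_\varepsilon^{-\nu/N}.
\]
For $\varepsilon=0$ it exists precisely when $\nu<2d$ (Lemma~\ref{mass}).
The spectral gap $\lambda(\mu)$ is the largest $\lambda$ such that
\begin{equation}\label{gap}
 \lambda\Var_\mu(f)\le\int|\nabla f|^2d\mu
 \qquad\text{for all real }f\in L^2(\mu)\cap W^{1,2}_{\rm loc}.
\end{equation}

Boutiah, Kinzebulatov and Madou \cite[Theorem~1]{BKM} proved that, for all
$N,s,\xi,\varepsilon$,
\begin{equation}\label{bkm}
 \lambda(\mu_{s,\xi,\varepsilon})\ge
 \frac1{2s}\Big(1-\frac{2d\nu}{(d-2)^2-d\nu}\Big)
 \qquad\text{if } d\ge3,\quad \nu<\frac{(d-2)^2}{3d}.
\end{equation}
For $d=2$, $\xi=0$ and $\nu<4$ they found $\lambda=1/(2s)$ by complex
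analysis. In dimension three, \eqref{bkm} covers $\nu<1/9$, whereas the
measure exists for $\nu<6$. Our aim is to find out what happens in between.

\medskip

\textbf{2.}~The answer depends on the centres. For a single trap it is
complete.

\begin{theorem}[Sharp transport and spectral gap inequalities]\label{sharp}
Let $d\ge1$, $N\ge2$, $s>0$, $\varepsilon\ge0$, $\xi^1=\dots=\xi^N$ and
$0<\nu<2d$. Then $\mu=\mu_{s,\xi,\varepsilon}$ satisfies
\begin{equation}\label{T2}
 W_2^2(\eta,\mu)\le4s\,H(\eta|\mu)
\end{equation}
for every probability measure $\eta$ on $\R^{dN}$, and
\[
 \lambda(\mu)=\frac1{2s}.
\]
The constant in \eqref{T2} is optimal. If $\varepsilon>0$, the same is true
for all $\nu>0$.
\end{theorem}

Here $W_2$ is the quadratic Wasserstein distance and $H$ is the relative
entropy. Next we allow arbitrary centres, as in \eqref{bkm}.

\begin{theorem}[Uniform spectral gap for arbitrary centres]\label{centres}
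Let $N\ge2$, $s>0$, $\varepsilon\ge0$ and $\xi\in\R^{dN}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $d\in\{3,4\}$ and $0<\nu\le2(\sqrt{d-1}-1)^2$, or let $d\ge5$ and
$0<\nu<d-3$. Then the smaller root $\alpha_*$ of
\begin{equation}\label{root}
 \alpha^2-\Big(d-2-\frac\nu2\Big)\alpha+\frac\nu2=0
\end{equation}
lies in $(0,1)$, and
$\lambda(\mu_{s,\xi,\varepsilon})\ge(1-\alpha_*)/(2s)$.

\item Let $d\ge7$ and $0<\nu<\frac85(d-6)$. Then
\[
 \lambda(\mu_{s,\xi,\varepsilon})\ge
 \frac1{2s}\cdot\frac{8(d-6)-5\nu}{8(d-6)-4\nu}.
\]
\end{enumerate}
\end{theorem}

The full range of Theorem~\ref{sharp} cannot be combined with the arbitrary
centres of Theorem~\ref{centres}, even with a worse constant.

\begin{theorem}[Loss of uniformity before collapse]\label{failure}
For every $d\ge3$ there is $\nu_d<2d$ such that, if $\nu_d<\nu<2d$, then
\[
 \inf_{\xi\in\R^{dN}}\lambda(\mu_{s,\xi,0})\le\frac{C(d,\nu)}{sN}
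 \qquad\text{for all }N\ge2,\ s>0 .
\]
It suffices to use centres $\xi^i$ that take two values, bounded independently
of $N$.
\end{theorem}

\begin{remark}
Theorem~\ref{centres}(i) contains \eqref{bkm}. Its range includes all
$\nu\le(d-2)^2/d$, and in the range of \eqref{bkm}
\[
 \alpha_*\le\frac{\nu}{d-2-\nu/2}<\frac{d\nu}{(d-2)^2-d\nu},
\]
which is half of the loss in \eqref{bkm}. The upper limits for $\nu$ compare
as follows.
\[
\begin{array}{l|cccc}
 & d=3&d=4&d=10&d\to\infty\\ \hline
 \text{estimate \eqref{bkm}, all centres}&0.11&0.33&2.13&\sim d/3\\
 \text{Theorem~\ref{centres}, all centres}&0.34&1.07&7&\sim 8d/5\\
 \text{Theorem~\ref{sharp}, one centre}&6&8&20&2d
\end{array}
\]
We do not determine the exact threshold for arbitrary centres, and we do not
treat arbitrary centres when $d\le2$. We also leave open the uniform
logarithmic Sobolev inequality.
\end{remark}

\medskip

\textbf{3.}~Most $N$-uniform functional inequalities for singular gases
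concern repulsion. Rosenzweig \cite{R} proves a logarithmic Sobolev inequality
for the planar Coulomb gas. Becker and Menegaki \cite{BM} obtain a spectral gap
for weakly coupled Coulomb gases in dimensions $d\ge3$. Guillin, Liu, Nectoux
and Wu \cite{GLNW} prove transport and logarithmic Sobolev inequalities on the
torus, again at weak coupling. For the attractive logarithmic gas on the torus,
see \cite{CRS} on stability and propagation of chaos and \cite{DGR} on the
partition function.

Rates that do not depend on the subcritical strength of attraction are known
for the Keller--Segel equation. They are due to Calvez and Carrillo \cite{CC}
in the one-dimensional and radial planar cases, and to Campos and Dolbeault
\cite{CD} in the plane. Theorem~\ref{sharp} is a finite-particle counterpart
in all dimensions. Its closest predecessor is the planar theorem of \cite{BKM}.
That proof uses plurisubharmonicity, and so adapts to the spectral gap for even
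$d$, but it needs a complex structure and does not give \eqref{T2}.

We argue differently. We write $\mu$ as a mixture of Gaussians indexed by
conductances $e^{u_{ij}}$ between the particles. For $\xi=0$ the law of $u$ is
log-concave, a fact exploited for gradient fields by Brydges and Spencer
\cite{BS}. This law satisfies the transport inequality with Bregman cost, see
Bobkov--Ledoux \cite{BL} and Cordero-Erausquin \cite{CE}. The new step is
Proposition~\ref{two-gaussians}: the Bregman cost pays for replacing one
Gaussian of the mixture by another, with no loss in the constant. The way it
uses concavity of the logarithm is related to the Jensen argument of \cite{CC}.
The general plan of proving a Gaussian inequality and then integrating over the
covariances appears in convex geometry in \cite{ENT,MNT}.

For Theorem~\ref{centres} we keep the scheme of \cite{BKM}, which combines the
Bochner criterion with Hardy's inequality, but we apply the latter
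conditionally on the conductances. Theorem~\ref{failure} comes from a
first-order phase transition, in which a small group of particles with a
distant trap leaves an almost collapsed cluster. Its proof uses the logarithmic
Hardy--Littlewood--Sobolev inequality \cite{CL} and the mean-field technique of
\cite{CLMP,K}.

\medskip

\textbf{4.}~Let $\mathcal A$ be the self-adjoint operator in $L^2(\mu)$ given
by the closure of the form $\int|\nabla f|^2d\mu$ on $C_c^\infty$.
Theorem~\ref{sharp} yields the same relaxation and concentration bounds as for
independent particles.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{sharp},
\[
 \Var_\mu(e^{-t\mathcal A}f)\le e^{-t/s}\Var_\mu(f),
 \qquad f\in L^2(\mu),\ t\ge0.
\]
Moreover, if $g:\R^d\to\R$ is $1$-Lipschitz and $r>0$, then
\[
 \mu\Big(\frac1N\sum_{i=1}^Ng(x^i)\ge\int g(x^1)\,d\mu+r\Big)
 \le e^{-Nr^2/(4s)}.
\]
\end{corollary}

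\section{Notation}

\begin{itemize}
\item The map $x\mapsto x/\sqrt{2s}$ reduces all statements to $s=1/2$, which
we assume from now on. We write $\gamma_\xi$ for the Gaussian measure with mean
$\xi$ and covariance $I$.

\item For a probability density $\rho$, put $S(\rho)=\int\rho\log\rho$ and
$\Theta(\rho)=\int|x|^2\rho$. The class $\mathcal P$ consists of the densities
for which both are finite. We identify densities with measures. The
\emph{entropy inequality} is
$\int g\,d\eta\le H(\eta|\rho)+\log\int e^g d\rho$.

\item The Bregman cost of a function $V$ is
$D_V(y,x)=V(y)-V(x)-\nabla V(x)\cdot(y-x)$.

\item The index $e$ runs over the pairs $i<j$. The unit vector $b_e\in\R^N$ has
entries $1/\sqrt2$ and $-1/\sqrt2$ in positions $i$ and $j$. We put
\[
 z_e=\frac{x^i-x^j}{\sqrt2},\qquad
 \nabla_e=\frac{\nabla_{x^i}-\nabla_{x^j}}{\sqrt2},\qquad
 B_e=b_eb_e^\top\otimes I_d,
\]
so that $|z_e|^2=x\cdot B_ex$. If $\Pi$ is the orthogonal projection onto
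$(1,\dots,1)^\perp$, then
\begin{equation}\label{frame}
 \sum_eb_eb_e^\top=\frac N2\,\Pi .
\end{equation}

\item We put $\delta=\varepsilon/2$, $\chi=\nu/2$ and
\[
 K_\delta(z)=-\nabla^2\log|z|_\delta
 =\frac{2zz^\top}{|z|_\delta^4}-\frac I{|z|_\delta^2}
 \le\frac I{|z|_\delta^2}.
\]
\end{itemize}

\section{Auxiliary estimates}

The first lemma is proved as in the planar case \cite[Lemma~6.1]{BKM}.

\begin{lemma}[Gaussian mass]\label{mass}
If $\nu<2d$, then $\int\psi_\varepsilon\,d\gamma_\xi\le c_\nu^{N-1}$ for all
$\xi$ and $\varepsilon\ge0$, where $c_\nu=1+\int_{|y|<1}|y|^{-\nu/2}dy$. If
$\nu\ge2d$, then $\psi_0$ is not locally integrable.
\end{lemma}

\begin{proof}
The inequality of arithmetic and geometric means gives
$\psi_0\le\frac1N\sum_i\prod_{j\ne i}|x^i-x^j|^{-\nu/2}$. In the $i$th term,
each integration in $x^j$, $j\ne i$, contributes at most $c_\nu$. For the
second claim, $\psi_0$ is a homogeneous function of degree $-\nu(N-1)/2$ of
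the $d(N-1)$ relative coordinates.
\end{proof}

\begin{lemma}[Removing the regularization]\label{reduction}
Fix $\xi$ and $\lambda$. Suppose that the inequality in \eqref{gap} holds for
all $f\in C_c^\infty$ and all $\varepsilon>0$. Then \eqref{gap} holds for all
$\varepsilon>0$, and also for $\varepsilon=0$ if $\nu<2d$.
\end{lemma}

\begin{proof}
We may assume that $\int|\nabla f|^2d\mu<\infty$. If $\varepsilon>0$, the
density is continuous and positive, so cutoff and mollification approximate
$f$ and $\nabla f$ in $L^2(\mu)$. Since $\psi_\varepsilon\uparrow\psi_0$, a
function admissible for $\varepsilon=0$ is admissible for all $\varepsilon>0$.
The integrals of $1$, $f$, $f^2$ and $|\nabla f|^2$ against
$\psi_\varepsilon\gamma_\xi$ then converge by dominated convergence.
\end{proof}

\begin{lemma}[Gaussian mixture]\label{mixture}
For $\varepsilon>0$, the measure $\mu$ is the $x$-marginal of the probability
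measure
\[
 \mathbf P(dx,du)=c\exp\Big(-\frac{|x-\xi|^2}2
 +\sum_e\Big(\frac{\nu u_e}{2N}-\frac{e^{u_e}}2|z_e|_\delta^2\Big)\Big)dx\,du,
 \qquad u\in\R^{N(N-1)/2}.
\]
Under $\mathbf P$, the conditional mean of $e^{u_e}$ given $x$ is
$\nu/(N|z_e|_\delta^2)$.
\end{lemma}

\begin{proof}
Use $\int_\R\exp(au-re^u/2)\,du=\Gamma(a)(2/r)^a$ with $r=|z_e|_\delta^2$,
first for $a=\nu/(2N)$ and then for $a=1+\nu/(2N)$.
\end{proof}

The next lemma is the standard transport argument, cf.\ \cite{CE}.

\begin{lemma}[Entropy and optimal transport]\label{brenier}
Let $\rho=e^{-V}$ be a probability density on $\R^n$ with $V\in C^1$ and
$\int(|x|^2+|V|+|\nabla V|^2)\rho<\infty$. Let $\eta\in\mathcal P$, and let
$(X,Y)$ be the $W_2$-optimal coupling of $\rho$ and $\eta$. Then
$M=\E[Y\nabla V(X)^\top]$ is symmetric and positive definite, and
\begin{equation}\label{logdet}
 S(\eta)\ge S(\rho)-\log\det M .
\end{equation}
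If also $V\in L^1(\eta)$, then
\begin{equation}\label{bregman}
 \E\,D_V(Y,X)\le H(\eta|\rho).
\end{equation}
\end{lemma}

\begin{proof}
By the theorems of Brenier and McCann \cite{Mc,V}, $Y=\nabla\varphi(X)$ for a
convex $\varphi:\R^n\to\R$, and
$\rho=\eta(\nabla\varphi)\det\nabla^2_{\rm ac}\varphi$ a.e. Here
$\nabla^2_{\rm ac}\varphi$ is the density of the absolutely continuous part of
the distributional Hessian $\nabla^2\varphi$, which is a measure with values in
the positive semidefinite matrices.

Integrate by parts with a cutoff, and remove the cutoff using
$\nabla\varphi,\nabla V\in L^2(\rho)$. This gives
$M=\int\rho\,d(\nabla^2\varphi)\ge\E\nabla^2_{\rm ac}\varphi(X)>0$. By
concavity of $\log\det$,
\[
 S(\rho)-S(\eta)=\E\log\det\nabla^2_{\rm ac}\varphi(X)\le\log\det M .
\]
For \eqref{bregman}, combine this with $H(\eta|\rho)=S(\eta)+\E V(Y)$,
$S(\rho)=-\E V(X)$ and
$\log\det M\le\tr M-n=\E[\nabla V(X)\cdot(Y-X)]$.
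\end{proof}

\begin{lemma}[Hardy inequalities for a shifted Gaussian]\label{hardy}
Let $z$ be a Gaussian vector in $\R^d$ with any mean $m$ and covariance
$\kappa^{-1}I$. Let $g\in C_c^\infty(\R^d,\R^d)$, evaluated below at $z$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $d\ge3$ and $0<\alpha<d-2$, then
\[
 (d-2-\alpha)\,\E\frac{|g|^2}{|z|^2}
 \le\frac1\alpha\,\E|\nabla g|^2+\kappa\,\E|g|^2 .
\]
\item If $d\ge7$ and $\delta>0$, then
\[
 \E[K_\delta(z)g\cdot g]\le\frac1{d-2}\,\E|\nabla g|^2
 +\frac\kappa{4(d-6)}\,\E|g|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $\kappa=1$. For a centred standard Gaussian $w$ in $\R^n$,
$n\ge3$, put $r=|w|$. Expanding $\E|\partial_rg+\alpha g/r|^2\ge0$ and
integrating by parts gives, for compactly supported Lipschitz $g$,
\begin{equation}\label{radial}
 \alpha(n-2-\alpha)\,\E\frac{|g|^2}{r^2}\le\E|\partial_rg|^2+\alpha\,\E|g|^2 .
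\end{equation}

(i) It suffices to treat scalar $g$. Let $h$ be $|g|$ times the square root of
the density of $z$. The claim becomes
\[
 \alpha(d-2-\alpha)\int\frac{h^2}{|z|^2}\,dz\le
 \int|\nabla h|^2dz+\int\Big(\frac{|z-m|^2}4-\frac d2+\alpha\Big)h^2dz .
\]
For $m=0$ it follows from \eqref{radial}. Let $h^*$ be the symmetric decreasing
rearrangement of $h$ about the origin. Then $\|h^*\|_2=\|h\|_2$, and the
P\'olya--Szeg\H o and Hardy--Littlewood inequalities \cite{LL} give
\[
 \|\nabla h^*\|_2\le\|\nabla h\|_2,\qquad
 \||z|h^*\|_2\le\||z-m|h\|_2,\qquad
 \|h^*/|z|\|_2\ge\|h/|z|\|_2 .
\]
So the case $m=0$, applied to $h^*$, implies the general case.

(ii) Rotate so that $m$ lies on the first axis. Write $z=(z_1,r\omega)$ with
$\omega\in\mathbb S^{d-2}$. Then $r\omega$ is a centred standard Gaussian in
$\R^{d-1}$, independent of $z_1$. Decompose $g=(g_1,g')$ and
$g'=g_\omega\omega+g_\perp$ with $g_\perp\perp\omega$. For
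$t=r^2/|z|_\delta^2\in[0,1]$,
\begin{equation}\label{pointwise}
 r^2K_\delta g\cdot g
 \le t\Big[2\big(\sqrt t\,|g_\omega|+\sqrt{1-t}\,|g_1|\big)^2
 -g_\omega^2-g_1^2\Big]\le\frac54g_\omega^2+\frac14g_1^2 .
\end{equation}
Indeed, the difference of the last two quadratic forms has trace $\frac32$ and
determinant $(t-\frac12)^2+\frac1{16}$.

Fix $z_1$ and $r$, and regard $g'$ as a function on the unit sphere, with
tangential derivative $\nabla_{\mathbb S}$. The tangential divergence theorem
for the field $g_\omega g'$ reads
\[
 (d-2)\int g_\omega^2\,d\omega=\int\big(g_\omega\operatorname{div}_{\mathbb S}g'
 +\omega\cdot\partial_{g_\perp}g'+|g_\perp|^2\big)d\omega .
\]
The divergence is the trace of the $(d-2)\times(d-2)$ tangential block of
$\nabla_{\mathbb S}g'$, while the second term involves only its normal row.
Hence
\[
 2g_\omega\operatorname{div}_{\mathbb S}g'+2\omega\cdot\partial_{g_\perp}g'
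 \le(d-2)g_\omega^2+|g_\perp|^2+|\nabla_{\mathbb S}g'|^2,
\]
and so $(d-2)\int g_\omega^2\le\int(|\nabla_{\mathbb S}g'|^2+3|g_\perp|^2)$.
We combine this with \eqref{radial} for $n=d-1$, using
$|\nabla g|^2\ge|\partial_rg|^2+r^{-2}|\nabla_{\mathbb S}g'|^2$. With
$c=\alpha(d-3-\alpha)$, the result is
\[
 \E\,\frac{(d-2+c)g_\omega^2+cg_1^2+(c-3)|g_\perp|^2}{r^2}
 \le\E|\nabla g|^2+\alpha\,\E|g|^2 .
\]
Take $\ell=d-6$ and $\alpha=(d-2)/(4\ell)$. Then
\[
 c=\frac\ell4+\frac{27}{16}+\frac5{2\ell}-\frac1{\ell^2}\ge\frac{d-2}4 .
\]
Also $c>3$, because $c=\frac{55}{16}$ for $\ell=1$ and
$c\ge\frac{27}{16}+\frac\ell4+\frac2\ell\ge\frac{27}{16}+\sqrt2$ for
$\ell\ge2$. Divide by $d-2$ and use \eqref{pointwise}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

\subsection{A transport inequality for two Gaussians}

Put $n=dN$ and
\[
 Q_u=I+\sum_ee^{u_e}B_e,\qquad \Phi(u)=\frac12\log\det Q_u .
\]
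Let $\mathcal N_u$ be the centred Gaussian measure with covariance $Q_u^{-1}$.

\begin{proposition}\label{two-gaussians}
For all $u,u'$ and all $\eta\in\mathcal P$,
\[
 \frac12W_2^2(\eta,\mathcal N_u)\le H(\eta|\mathcal N_{u'})+D_\Phi(u',u).
\]
\end{proposition}

\begin{proof}
1. Put $\Sigma=Q_u^{-1}$, $h=u'-u$ and
$P_e=e^{u_e}\Sigma^{1/2}B_e\Sigma^{1/2}$. Then
\begin{equation}\label{partition}
 P_e\ge0,\qquad\sum_eP_e=I-\Sigma,\qquad
 \partial_{u_e}\Phi(u)=\frac12\tr P_e .
\end{equation}
Apply Lemma~\ref{brenier} with $\rho=\mathcal N_u$. Since
$\nabla V(x)=\Sigma^{-1}x$, we have $\E[YX^\top]=M\Sigma$. Therefore
\[
 W_2^2(\eta,\mathcal N_u)=\E|Y|^2-2\tr(M\Sigma)+\tr\Sigma .
\]
Expanding $\E[(Y-MX)(Y-MX)^\top]\ge0$ gives $\E[YY^\top]\ge M\Sigma M$. Set
\[
 \Lambda=\Sigma^{-1/2}M\Sigma M\Sigma^{-1/2}>0 .
\]
Then $\tr\log\Lambda=2\log\det M$ and
$\E[Y\cdot Q_{u'}Y]\ge\E|Y|^2+\sum_ee^{h_e}\tr(P_e\Lambda)$.

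\smallskip
2. We have
\begin{align*}
 H(\eta|\mathcal N_{u'})&=S(\eta)+\tfrac n2\log(2\pi)-\Phi(u')
 +\tfrac12\E[Y\cdot Q_{u'}Y],\\
 S(\mathcal N_u)&=-\tfrac n2\log(2\pi)-\tfrac n2+\Phi(u).
\end{align*}
Put
$\mathcal D=2H(\eta|\mathcal N_{u'})+2D_\Phi(u',u)-W_2^2(\eta,\mathcal N_u)$.
When we insert \eqref{logdet} and Step~1, the terms $\Phi(u)$, $\Phi(u')$ and
$\E|Y|^2$ cancel, and we get
\[
 \mathcal D\ge\sum_e\tr\big(P_e(e^{h_e}\Lambda-h_eI)\big)
 -\tr(I+\log\Lambda)+2\tr(M\Sigma)-\tr\Sigma .
\]
The inequality $t\ge1+\log t$, applied to eigenvalues, gives
\[
 e^{h_e}\Lambda-h_eI\ge I+\log\Lambda,\qquad
 2I+\log\Lambda\le2\Lambda^{1/2}.
\]
Use the first bound together with \eqref{partition}, and then the second:
\[
 \mathcal D\ge2\tr(M\Sigma)-\tr\big(\Sigma(2I+\log\Lambda)\big)
 \ge2\tr(M\Sigma)-2\tr(\Lambda^{1/2}\Sigma).
\]

\smallskip
3. Let $G=\Sigma^{1/2}M\Sigma^{1/2}>0$. Then
$(\Lambda^{1/2}\Sigma)^\top(\Lambda^{1/2}\Sigma)=\Sigma\Lambda\Sigma=G^2$, so
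$\Lambda^{1/2}\Sigma=OG$ with $O$ orthogonal. Consequently
$\tr(\Lambda^{1/2}\Sigma)\le\tr G=\tr(M\Sigma)$, and $\mathcal D\ge0$.
\end{proof}

\subsection{Proof of the transport and spectral gap inequalities completed}

A common translation of the particles reduces the theorem to $\xi=0$.

\medskip
\noindent\emph{Step 1.} Let $\varepsilon>0$, with any $\nu>0$. By
Lemma~\ref{mixture}, $\mu=\int\mathcal N_u\,\pi(du)$, where $\pi=e^{-U}$ and
\[
 U(u)=\Phi(u)+\sum_e\Big(\frac\delta2e^{u_e}-\frac{\nu u_e}{2N}\Big)
 +\text{const}.
\]
Since $U-\Phi$ is convex, $D_\Phi\le D_U$. Since $\Phi\ge0$, the density $\pi$
is at most a constant times $\prod_e\exp(\nu u_e/(2N)-\delta e^{u_e}/2)$. Also
$|U|+|\nabla U|\le C(1+|u|+\sum_ee^{u_e})$. So $\pi$ satisfies the hypothesis
of Lemma~\ref{brenier}.

Let $\eta=f\mu$ be a probability measure with $f$ bounded. Put
\[
 \bar f(u)=\int f\,d\mathcal N_u>0,\qquad \pi'=\bar f\pi,\qquad
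 \eta_u=\frac{f}{\bar f(u)}\,\mathcal N_u .
\]
Then $\eta=\int\eta_u\,\pi'(du)$ and
\[
 H(\eta|\mu)=H(\pi'|\pi)+\int H(\eta_u|\mathcal N_u)\,\pi'(du).
\]
As $f$ is bounded, $\pi'$ and all $\eta_u$ belong to $\mathcal P$, and
$U\in L^1(\pi')$. Let $(u,u')$ be the optimal coupling of $\pi$ and $\pi'$.
Joint convexity of $W_2^2$ \cite[Theorem~4.8]{V},
Proposition~\ref{two-gaussians} and \eqref{bregman} give
\[
 \tfrac12W_2^2(\eta,\mu)\le\tfrac12\E\,W_2^2(\eta_{u'},\mathcal N_u)
 \le\E\,H(\eta_{u'}|\mathcal N_{u'})+\E\,D_U(u',u)\le H(\eta|\mu).
\]

\medskip
\noindent\emph{Step 2.} Let $\nu<2d$, and let $f$ be a bounded probability
density with respect to $\mu_{1/2,0,0}$. Apply Step~1 to the normalization of
$f\mu_{1/2,0,\varepsilon}$ and let $\varepsilon\downarrow0$. By
Lemma~\ref{mass} and dominated convergence, both measures converge in total
variation, and the relative entropy converges. Since $W_2$ is weakly lower
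semicontinuous, \eqref{T2} holds for $\varepsilon=0$ and bounded $f$.

For any $\varepsilon\ge0$, the same limiting argument for the normalizations of
$(f\wedge k)\mu$, $k\to\infty$, covers all $\eta$ with $H(\eta|\mu)<\infty$.

\medskip
\noindent\emph{Step 3.} We linearize as in Otto--Villani \cite{OV}. Let
$f\in C_c^\infty$ and $\eta=(1+\tau(f-\int f\,d\mu))\mu$ with $\tau>0$ small.
Taylor's formula along the optimal coupling gives
\[
 \tau\Var_\mu(f)=\int f\,d\eta-\int f\,d\mu
 \le\|\nabla f\|_{L^2(\mu)}W_2(\eta,\mu)+C_fW_2^2(\eta,\mu).
\]
By \eqref{T2}, $W_2^2(\eta,\mu)\le\tau^2\Var_\mu(f)+O(\tau^3)$. Letting
$\tau\downarrow0$ we find $\Var_\mu(f)\le\int|\nabla f|^2d\mu$, and
Lemma~\ref{reduction} gives $\lambda(\mu)\ge1$.

The weight $\psi_\varepsilon$ does not depend on the centre of mass, so
$N^{-1/2}\sum_ix^i$ is a standard Gaussian vector under $\mu$. Testing
\eqref{gap} on one of its coordinates shows that $\lambda(\mu)\le1$. A smaller
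constant in \eqref{T2} would give a larger gap, so that constant is optimal
too. \qed

\begin{remark}
Only $B_e\ge0$ was used to prove \eqref{T2}. The inequality therefore holds for
the normalization of $e^{-|x|^2/(4s)}\prod_e|A_ex|_\varepsilon^{-a_e}$, for any
finite family of linear maps $A_e$ and exponents $a_e>0$ for which this
function is integrable.
\end{remark}

\section{Proof of Corollary~\ref{cor}}

The spectral gap inequality passes from $C_c^\infty$ to the domain of the
closed form. Smooth cutoffs show that the constants lie in this domain and have
zero energy. The spectral theorem now gives the first assertion.

For the second we use Marton's conditioning argument. The function
$F=\frac1N\sum_ig(x^i)$ has $\Lip(F)\le N^{-1/2}$. Let $E$ be the event in
question, assume $\mu(E)>0$, and put $\eta=\mu(\,\cdot\,|E)$. By \eqref{T2},
\[
 r\le\int F\,d\eta-\int F\,d\mu\le N^{-1/2}W_2(\eta,\mu)
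 \le\Big(\frac{4s}N\log\frac1{\mu(E)}\Big)^{1/2},
\]
which is the claim. \qed

\section{Proof of Theorem~\ref{centres}}

By Lemma~\ref{reduction} we may assume $\varepsilon>0$. In this section
$\|\cdot\|$ is the norm of $L^2(\mu)$.

\subsection{Weighted Hardy inequalities by conditioning}

For $g\in C_c^\infty(\R^{dN},\R^d)$ put
\[
 J(g)=\max_e\int\frac{|g|^2}{|z_e|_\delta^2}\,d\mu<\infty .
\]

\begin{proposition}\label{weighted}
If $\alpha>0$ and $\alpha+\chi<d-2$, then
\begin{equation}\label{J}
 J(g)\le\frac{\alpha^{-1}\|\nabla g\|^2+\|g\|^2}{d-2-\alpha-\chi}.
\end{equation}
If $\ell=d-6\ge1$ and $\chi<\ell$, then for every $e$
\begin{equation}\label{K}
 \int K_\delta(z_e)g\cdot g\,d\mu\le
 \Big(\frac1{d-2}+\frac\chi{16\ell(\ell-\chi)}\Big)\|\nabla g\|^2
 +\frac{\|g\|^2}{4(\ell-\chi)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $e$ and decompose $x=b_e\otimes z_e+x^\perp$ orthogonally. Under the
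measure $\mathbf P$ of Lemma~\ref{mixture}, and given $u$ and $x^\perp$, the
vector $z_e$ is Gaussian with covariance $\kappa_e^{-1}I$, where
\[
 \kappa_e=1+\sum_{e'}(b_e\cdot b_{e'})^2e^{u_{e'}} .
\]
By \eqref{frame}, $\sum_{e'}(b_e\cdot b_{e'})^2=N/2$. So Lemma~\ref{mixture}
gives
\begin{equation}\label{precision}
 \int\kappa_e|g|^2d\mathbf P=\|g\|^2+\frac\nu N\sum_{e'}(b_e\cdot b_{e'})^2
 \int\frac{|g|^2}{|z_{e'}|_\delta^2}\,d\mu\le\|g\|^2+\chi J(g).
\end{equation}
Apply Lemma~\ref{hardy}(i) in the variable $z_e$, integrate over $u$ and
$x^\perp$, and maximize over $e$. We obtain
\[
 (d-2-\alpha)J(g)\le\alpha^{-1}\|\nabla g\|^2+\|g\|^2+\chi J(g),
\]
which is \eqref{J}. In the same way, Lemma~\ref{hardy}(ii) and
\eqref{precision} bound the left-hand side of \eqref{K} by
\[
 \frac{\|\nabla g\|^2}{d-2}+\frac{\|g\|^2+\chi J(g)}{4\ell}.
\]
It remains to insert \eqref{J} with $\alpha=4$.
\end{proof}

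\subsection{Bochner criterion}

We use the following known fact, see \cite[Proposition~1.3]{Le} and
\cite[Sections~4.2, 4.3]{BKM}. Let $\mu=e^{-V}dx$ be a probability measure with
$V$ smooth, and let $\lambda>0$. If
\[
 \|\nabla^2f\|^2+\int\nabla^2V\,\nabla f\cdot\nabla f\,d\mu
 \ge\lambda\|\nabla f\|^2\qquad\text{for all }f\in C_c^\infty,
\]
then $\lambda(\mu)\ge\lambda$. In our case
\[
 \nabla^2V\,\nabla f\cdot\nabla f=|\nabla f|^2
 -\frac\nu N\sum_eK_\delta(z_e)\nabla_ef\cdot\nabla_ef .
\]
Suppose that
$\int K_\delta(z_e)g\cdot g\,d\mu\le A_1\|\nabla g\|^2+A_0\|g\|^2$ for all $e$
and $g$, and take $g=\nabla_ef$. By \eqref{frame},
\[
 \sum_e|\nabla_ef|^2\le\frac N2|\nabla f|^2,\qquad
 \sum_e|\nabla\nabla_ef|^2\le\frac N2|\nabla^2f|^2 .
\]
Hence
\begin{equation}\label{criterion}
 \chi A_1\le1\quad\Longrightarrow\quad\lambda(\mu)\ge1-\chi A_0 .
\end{equation}

(i) For $d=3,4$ the hypothesis says that $d-2-\chi\ge2\sqrt\chi$. So
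\eqref{root} has positive roots, and their product is $\chi<1$. For $d\ge5$ the
polynomial in \eqref{root} is positive at $0$ and equals $\nu-d+3<0$ at $1$. In
both cases $\alpha_*\in(0,1)$ and $\chi=\alpha_*(d-2-\alpha_*-\chi)$. Since
$K_\delta(z)\le|z|_\delta^{-2}I$, estimate \eqref{J} with $\alpha=\alpha_*$
allows $\chi A_1=1$ and $\chi A_0=\alpha_*$ in \eqref{criterion}.

(ii) Now $\chi<\frac45\ell$. The constants in \eqref{K} satisfy
\[
 \chi A_1=\frac\chi{d-2}+\frac{\chi^2}{16\ell(\ell-\chi)}\le\frac45+\frac15,
 \qquad \chi A_0=\frac\nu{8\ell-4\nu},
\]
and \eqref{criterion} gives the claim. \qed

\section{Proof of Theorem~\ref{failure}}

Let $d\ge3$ and $\varepsilon=0$. Given $p\in(0,\frac12)$ and $R\ge0$, put
$q=1-p$, $k=\lfloor pN\rfloor$ and $\mathbf e=(1,0,\dots,0)\in\R^d$. We use the
centres
\begin{equation}\label{two-centres}
 \xi^i=qR\,\mathbf e\quad(i\le k),\qquad \xi^i=-pR\,\mathbf e\quad(i>k).
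\end{equation}

\subsection{The free energy of two populations}

For densities in $\mathcal P$ on $\R^d$, let
$L(\rho,\rho')=\iint\log|x-y|\,\rho(x)\rho'(y)\,dx\,dy$ and
$L(\rho)=L(\rho,\rho)$. These integrals converge absolutely by the entropy
inequality. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}
states that
\[
 F_*:=\inf_{\rho\in\mathcal P}\big(S(\rho)+dL(\rho)\big)>-\infty .
\]
The functional $S+dL$ is invariant under dilations, so $F_*$ is also the
infimum of $S+dL+\frac12\Theta$. For $\rho_\pm\in\mathcal P$ put
$\rho=p\rho_++q\rho_-$ and
\[
 F_{\nu,R}(\rho_+,\rho_-)=pS(\rho_+)+qS(\rho_-)+\frac\nu2L(\rho)
 +\frac12\Theta(\rho)-pqR\int x_1(\rho_+-\rho_-)\,dx .
\]

\begin{proposition}\label{jump}
There are $p\in(0,\frac12)$, $R_0>0$, $\theta>0$ and $\nu_d<2d$ such that, for
$\nu_d<\nu<2d$, we have $d-\nu/2<\theta$ and:
\begin{enumerate}[label={\rm(\alph*)}]
\item for $0\le R\le R_0$, no minimizer of $F_{\nu,R}$ has
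$\Theta(\rho)=\theta$;
\item every minimizer of $F_{\nu,R_0}$ has $\Theta(\rho)>\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We first choose $p$. Put $R_0=(8p)^{-1/2}$. Fix $h\in\mathcal P$ with
$S(h)+dL(h)+\frac12\Theta(h)<F_*+\frac1{32}$. Let $\rho_+$ and $\rho_-$ be the
translates of $h$ by $qR_0\mathbf e$ and $-pR_0\mathbf e$. Then
\[
 F_{2d,R_0}(\rho_+,\rho_-)=S(h)+dL(h)+\frac{\Theta(h)}2-\frac q{16}
 +2dpq\big(L(\rho_+,\rho_-)-L(h)\big).
\]
By Jensen's inequality, $L(\rho_+,\rho_-)\le\frac12\log(R_0^2+2\Theta(h))$, so
the last term is at most $Cp\log(1/p)$. We fix $p$ so small that
\begin{equation}\label{trial}
 \inf F_{2d,R_0}<F_* .
\end{equation}
From now on, constants may depend on $d$ and $p$.

\smallskip
2. We claim that there is $\theta>0$ such that, for $\nu\le2d$ and
$0\le R\le R_0$,
\begin{equation}\label{barrier}
 \Theta:=\Theta(\rho)\le\theta\quad\Longrightarrow\quad
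 F_{\nu,R}(\rho_+,\rho_-)\ge F_*+\Theta/16 .
\end{equation}
Assume $\Theta\le\min\{\frac12,(8dR_0^2)^{-1}\}$. Then
$L(\rho)\le\frac12\log(2\Theta)\le0$, so $\frac\nu2L(\rho)\ge dL(\rho)$. Also,
\[
 pS(\rho_+)+qS(\rho_-)\ge S(\rho)+pH(\rho_+|\rho),\qquad
 q(\rho_+-\rho_-)=\rho_+-\rho .
\]
Let $\mathcal B=\{|x|\le1/R_0\}$ and $\phi=\rho(\mathcal B^c)$, so that
$\phi\le R_0^2\Theta\le\frac1{8d}$. The function
$g=Rx_1\mathbf 1_{\mathcal B}$ satisfies $|g|\le1$, hence $e^g\le1+g+g^2$. The
entropy inequality yields
\[
 p\int g\,(\rho_+-\rho)\le pH(\rho_+|\rho)+pR_0^2\Theta
 =pH(\rho_+|\rho)+\Theta/8 .
\]
On $\mathcal B^c$ we use $p|\rho_+-\rho|\le\rho$ and
$R|x|\le|x|^2/8+2R_0^2$. Altogether,
\begin{equation}\label{first-bound}
 F_{\nu,R}(\rho_+,\rho_-)\ge S(\rho)+dL(\rho)+\Theta/4-2R_0^2\phi .
\end{equation}
This proves \eqref{barrier} when $\phi=0$.

\smallskip
3. Let $\phi>0$, and let $\rho_1$ and $\rho_2$ be $\rho$ conditioned on
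$\mathcal B$ and $\mathcal B^c$. Put
$T=S(\rho_1)+S(\rho_2)+2dL(\rho_1,\rho_2)$. Then
\begin{align*}
 (S+dL)(\rho)&=(1-\phi)^2(S+dL)(\rho_1)+\phi^2(S+dL)(\rho_2)+\phi(1-\phi)T\\
 &\quad+\phi\log\phi+(1-\phi)\log(1-\phi)\\
 &\ge F_*+\phi(1-\phi)T+\phi\log\phi-C\phi .
\end{align*}
We bound $T$ from below. Gaussians minimize $S$ for a given second moment, and
$\Theta(\rho_1)\le2\Theta$. So $S(\rho_1)\ge\frac d2\log(1/\Theta)-C$. Let
$\sigma$ be the Gaussian density proportional to $e^{-|y|^2/8}$. Then
$S(\rho_2)\ge H(\rho_2|\sigma)-\Theta(\rho_2)/8-C$. For every $x$, the entropy
inequality gives
\[
 -\int\log|x-y|\,\rho_2(y)\,dy\le H(\rho_2|\sigma)
 +\log\int\frac{\sigma(y)}{|x-y|}\,dy\le H(\rho_2|\sigma)+C .
\]
If $|x|\le1/(2R_0)$, the left-hand side is at most $\log(2R_0)$. The remaining
points $x$ have $\rho_1$-measure at most
$\rho(|x|>1/(2R_0))\le4R_0^2\Theta\le\frac1{2d}$. Therefore
$2dL(\rho_1,\rho_2)\ge-H(\rho_2|\sigma)-C$, and
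\[
 T\ge\frac d2\log\frac1\Theta-\frac{\Theta(\rho_2)}8-C .
\]
We have $\phi\,\Theta(\rho_2)\le\Theta$ and, because $d\ge3$,
$\frac d2(1-\phi)\ge\frac54$. Substituting in \eqref{first-bound} and using
$\phi\log(\phi/b)\ge-b$, we get
\[
 F_{\nu,R}(\rho_+,\rho_-)\ge F_*+\frac\Theta8
 +\phi\log\frac{\phi}{C\Theta^{5/4}}\ge F_*+\frac\Theta8-C\Theta^{5/4}.
\]
This gives \eqref{barrier} for small $\theta$.

\smallskip
4. Choose $h'\in\mathcal P$ with
$S(h')+dL(h')+\frac12\Theta(h')<F_*+\theta/16$. The value $F_{\nu,R}(h',h')$
does not depend on $R$, and it is below $F_*+\theta/16$ for $\nu$ close to
$2d$. With \eqref{barrier}, this proves (a). Likewise, \eqref{trial} gives
$\inf F_{\nu,R_0}<F_*$ for $\nu$ close to $2d$, and \eqref{barrier} proves (b).
Finally, we take $\nu_d\ge2d-2\theta$.
\end{proof}

\subsection{A bound on the marginals}

Fix $p,R_0,\theta$ as above and $\nu\in(\nu_d,2d)$. Let $\mu^{N,R}$ be the
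Gibbs measure with the centres \eqref{two-centres}. The next proof follows
\cite{CLMP,K}. Its constants do not depend on $N$ or on $R\in[0,R_0]$.

\begin{lemma}\label{marginals}
For large $N$ and $i\ne j$, the density of $(x^i,x^j)$ under $\mu^{N,R}$ is at
most $C|x^i-x^j|^{-\nu/N}e^{-(|x^i|^2+|x^j|^2)/4}$.
\end{lemma}

\begin{proof}
Norms are taken with respect to $\gamma_\xi$. Let $\psi'$ be the product of the
factors of $\psi_0$ that involve neither $x^i$ nor $x^j$. Fix $\beta>1$ with
$\beta\nu<2d$. Lemma~\ref{mass} gives $\|\psi'\|_\beta\le e^{CN}$, and Jensen's
inequality gives $\|\psi'\|_1\ge e^{-CN}$. By interpolation,
$\|\psi'\|_{N/(N-4)}\le C\|\psi'\|_1$.

The probability measure $\mu'=\psi'\gamma_\xi/\|\psi'\|_1$ satisfies
\[
 H(\mu'|\gamma_\xi)\le\frac\beta{\beta-1}
 \log\frac{\|\psi'\|_\beta}{\|\psi'\|_1}\le CN .
\]
So $\int|x|^2d\mu'\le CN$ by the entropy inequality. Under $\mu'$, the
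variables $x^i$ and $x^j$ are Gaussian with bounded means. Using $\log t\le t$
for the $2N-3$ factors of $\psi_0/\psi'$, we find
\[
 \frac{\|\psi_0\|_1}{\|\psi'\|_1}
 \ge\exp\int\log\frac{\psi_0}{\psi'}\,d\mu'\ge e^{-C}.
\]

By Cauchy--Schwarz, the Gaussian integral of
$(|x^i-x^l||x^j-x^l|)^{-\nu/4}$ in $x^l$ is at most $c_\nu$. Apply H\"older's
inequality with exponents $N/(N-4)$ and $N/4$ in the variables $x^l$,
$l\ne i,j$. It bounds the Gaussian integral of $\psi_0$ over these variables by
\[
 c_\nu^4\,\|\psi'\|_{N/(N-4)}\,|x^i-x^j|^{-\nu/N}
 \le C\|\psi_0\|_1\,|x^i-x^j|^{-\nu/N}.
\]
Since $\xi^i$ and $\xi^j$ are bounded, the lemma follows.
\end{proof}

\subsection{Proof of the loss of uniformity completed}

Put
\[
 \lambda_N=\inf_{0\le R\le R_0}\lambda(\mu^{N,R}),\qquad
 \Theta_N(R)=\frac1N\int|x|^2d\mu^{N,R}.
\]
We must show that $N\lambda_N$ is bounded. Suppose instead that
$N\lambda_N\to\infty$ along a subsequence, to which we now restrict $N$.

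\medskip
\noindent\emph{Step 1.} Let $R_N\in[0,R_0]$ be arbitrary. We show that, along a
further subsequence, $R_N\to R$ and $\Theta_N(R_N)\to\Theta(\rho)$, where
$(\rho_+,\rho_-)$ minimizes $F_{\nu,R}$.

Under $\mu^{N,R_N}$ the particles are exchangeable within each population. Let
$\rho_\pm^N$ be the two one-particle marginals. By Lemma~\ref{marginals} they
are dominated by a fixed Gaussian function. So we may assume that $R_N\to R$
and that $\rho_\pm^N\to\rho_\pm\in\mathcal P$ weakly, with convergence of the
first and second moments.

For bounded Lipschitz $g$, the average of $g(x^i)$ over either population has
variance at most $C\Lip(g)^2/(N\lambda_N)$, which tends to zero. Hence the
two-particle marginals converge weakly to the corresponding products of
$\rho_+$ and $\rho_-$. Lemma~\ref{marginals} makes $\log|x^i-x^j|$ uniformly
integrable, so its expectations converge as well.

By the Gibbs variational principle, $\mu^{N,R_N}$ minimizes
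\[
 G_N(\eta)=\frac1N\Big(S(\eta)
 +\int\big(\tfrac12|x|^2-\xi\cdot x-\log\psi_0\big)\,d\eta\Big).
\]
Testing with product measures whose factors agree within each population gives
$\limsup G_N(\mu^{N,R_N})\le\inf F_{\nu,R}$. On the other hand,
\[
 S(\mu^{N,R_N})\ge kS(\rho_+^N)+(N-k)S(\rho_-^N),\qquad
 \liminf S(\rho_\pm^N)\ge S(\rho_\pm).
\]
Thus $\liminf G_N(\mu^{N,R_N})\ge F_{\nu,R}(\rho_+,\rho_-)$, and
$(\rho_+,\rho_-)$ is a minimizer.

\medskip
\noindent\emph{Step 2.} The homogeneity of $\psi_0$ gives
\[
 \Theta_N(0)=d-\frac{\nu(N-1)}{2N}\longrightarrow d-\frac\nu2<\theta .
\]
By Step~1 and Proposition~\ref{jump}(b), we may pass to a subsequence along
which $\Theta_N(R_0)>\theta$. The function $\Theta_N$ is continuous, so for
large $N$ there is $R_N\in(0,R_0)$ with $\Theta_N(R_N)=\theta$. Step~1 now
produces a minimizer with $\Theta(\rho)=\theta$. This contradicts
Proposition~\ref{jump}(a). \qed

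\begin{thebibliography}{GLNW}

\bibitem[BM]{BM} S.~Becker and A.~Menegaki, Spectral gaps for mean-field
Coulomb gases, arXiv:2608.21215.

\bibitem[BL]{BL} S.\,G.~Bobkov and M.~Ledoux, From Brunn--Minkowski to
Brascamp--Lieb and to logarithmic Sobolev inequalities,
\emph{Geom. Funct. Anal.} 10 (2000).

\bibitem[BKM]{BKM} S.\,E.~Boutiah, D.~Kinzebulatov and K.\,R.~Madou, Uniform
many-particle spectral gap inequality and heat kernel bounds for strong
attractive interactions, arXiv:2609.17333.

\bibitem[BS]{BS} D.~Brydges and T.~Spencer, Fluctuation estimates for
sub-quadratic gradient field actions, \emph{J. Math. Phys.} 53 (2012).

\bibitem[CLMP]{CLMP} E.~Caglioti, P.-L.~Lions, C.~Marchioro and M.~Pulvirenti,
A special class of stationary flows for two-dimensional Euler equations: a
statistical mechanics description, \emph{Comm. Math. Phys.} 143 (1992).

\bibitem[CC]{CC} V.~Calvez and J.\,A.~Carrillo, Refined asymptotics for the
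subcritical Keller--Segel system and related functional inequalities,
arXiv:1007.2837.

\bibitem[CD]{CD} J.\,F.~Campos and J.~Dolbeault, Asymptotic estimates for the
parabolic-elliptic Keller--Segel model in the plane, arXiv:1206.1963.

\bibitem[CL]{CL} E.~Carlen and M.~Loss, Competing symmetries, the logarithmic
HLS inequality and Onofri's inequality on $S^n$,
\emph{Geom. Funct. Anal.} 2 (1992).

\bibitem[CRS]{CRS} A.~Chodron de Courcel, M.~Rosenzweig and S.~Serfaty, The
attractive log gas: stability, uniqueness, and propagation of chaos,
\emph{Commun. Amer. Math. Soc.} 5 (2025).

\bibitem[CE]{CE} D.~Cordero-Erausquin, Transport inequalities for log-concave
measures, quantitative forms and applications, arXiv:1504.06147.

\bibitem[DGR]{DGR} M.\,G.~Delgadino, R.~Gvalani and M.~Rosenzweig, Sharp
partition function bound for the attractive logarithmic gas, arXiv:2611.14914.

\bibitem[ENT]{ENT} A.~Eskenazis, P.~Nayar and T.~Tkocz, Gaussian mixtures:
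entropy and geometric inequalities, arXiv:1611.04921.

\bibitem[GLNW]{GLNW} A.~Guillin, W.~Liu, B.~Nectoux and L.~Wu, From one
particle to $N$ particles: uniform transport-information and log-Sobolev
inequalities for Coulomb gases on the torus, arXiv:2610.35350.

\bibitem[K]{K} M.\,K.-H.~Kiessling, Statistical mechanics of classical
particles with logarithmic interactions,
\emph{Comm. Pure Appl. Math.} 46 (1993).

\bibitem[Le]{Le} M.~Ledoux, Logarithmic Sobolev inequalities for unbounded spin
systems revisited, \emph{S\'eminaire de Probabilit\'es XXXV}, Springer, 2001.

\bibitem[LL]{LL} E.\,H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American
Mathematical Society, 2001.

\bibitem[Mc]{Mc} R.\,J.~McCann, A convexity principle for interacting gases,
\emph{Adv. Math.} 128 (1997).

\bibitem[MNT]{MNT} E.~Milman, S.~Nakamura and H.~Tsuji, Gaussian inequalities
with different covariance matrices -- the heterovariant Gaussian
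Brunn--Minkowski inequality, arXiv:2610.13596.

\bibitem[OV]{OV} F.~Otto and C.~Villani, Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality,
\emph{J. Funct. Anal.} 173 (2000).

\bibitem[R]{R} M.~Rosenzweig, Uniform logarithmic Sobolev inequalities for the
2D Coulomb gas at the diffusive temperature scale, arXiv:2608.24863.

\bibitem[V]{V} C.~Villani, \emph{Optimal Transport: Old and New}, Springer,
2009.

\end{thebibliography}

\end{document}
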